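\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ipg}[thm]{}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Gpd}{\operatorname{Gpd}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Co}{\operatorname{C}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\V}{\operatorname{V}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rh}{\widehat{R}}
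\newcommand{\lra}{\longrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Gorenstein projective dimension and faithfully flat descent]
{Gorenstein projective dimension of unbounded complexes and faithfully flat descent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be a commutative noetherian ring and $S$ any faithfully flat $R$-algebra. We show that an $R$-module $M$ is Gorenstein projective precisely when the $S$-module $S\otimes_R M$ is so. This is the Gorenstein counterpart of the descent theorem of Raynaud and Gruson, and it extends to the Gorenstein projective dimension of unbounded complexes. For coherent rings the statement is false. Over an arbitrary commutative ring we identify the modules that remain Gorenstein projective under every faithfully flat base change, and we prove that they satisfy descent.
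\end{abstract}

\maketitle

\section{Introduction}

\noindent
That flatness descends along faithfully flat ring homomorphisms is an exercise; that projectivity does is a theorem of Raynaud and Gruson \cite[II.3.1]{RG}. In Gorenstein homological algebra, descent of the flat and injective dimensions was studied by Christensen and Sather-Wagstaff \cite{CSW}. Christensen, K\"oksal, and Liang \cite{CKL} then treated unbounded complexes under much weaker hypotheses on the rings, but they left the projective dimension aside. Here we determine to what extent the theorem of Raynaud and Gruson has a Gorenstein counterpart. Over noetherian rings it has one without any restriction.

\begin{thm}\label{A}
Let $R$ be a commutative noetherian ring and $S$ a faithfully flat $R$-algebra. Every $R$-complex $M$ satisfies
\[
\Gpd_R M \;=\; \Gpd_S(S\otimes_R M)\,.
\]
In particular, Gorenstein projectivity of modules ascends and descends along $R\to S$.
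\end{thm}

\noindent
See Theorems \ref{modules} and \ref{complexes}. Nothing is assumed about the Krull dimension or the cardinality of $R$, and $S$ need be neither commutative nor noetherian. The hypothesis on $R$ cannot be relaxed to coherence, as we show in Theorem \ref{example}.

\begin{thm}\label{B}
There is a faithfully flat extension $R\subset S$ of commutative coherent rings of Krull dimension zero and an $R$-module $M$ such that $S\otimes_R M$ is Gorenstein projective over $S$ while $\Gpd_R M$ is infinite.
\end{thm}

Two variants of Gorenstein projectivity, recalled in \ref{defs}, are free of this defect. The next statement combines Theorems \ref{ding} and \ref{pgf}.

\begin{thm}\label{C}
Let $R$ be any commutative ring. For an $R$-module $M$ the following conditions are equivalent.
\begin{enumerate}
\item[$(i)$] $M$ is Ding projective.
\item[$(ii)$] $S\otimes_R M$ is Ding projective for some faithfully flat $R$-algebra $S$.
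\item[$(iii)$] $S\otimes_R M$ is Gorenstein projective for every faithfully flat $R$-algebra $S$.
\end{enumerate}
The property of being projectively coresolved Gorenstein flat also ascends and descends along every faithfully flat $R$-algebra.
\end{thm}

Theorem \ref{A} does not follow from Theorem \ref{C}, since a Gorenstein projective $S$-module need not be Ding projective. It rests on the following criterion, which is Theorem \ref{test}.

\begin{thm}\label{D}
Let $R$ be commutative noetherian and $S$ a faithfully flat $R$-algebra. A flat $R$-module $F$ is projective if $\Ext^i_R(F,L)=0$ holds for all $i>0$ and all free $S$-modules $L$.
\end{thm}

Earlier work on base change for Gorenstein projective modules, such as \cite{CH}, usually relies on flat modules having finite projective dimension. Under that assumption Theorem \ref{D} is immediate from the theorem of Raynaud and Gruson, but noetherian rings of infinite Krull dimension need not satisfy it. Recently Hua, Li, and Zhang \cite{HLZ} proved that, over algebras finite over a commutative noetherian ring, all Gorenstein projective modules are projectively coresolved Gorenstein flat. The ascent half of Theorem \ref{A} follows from their result, and we reprove it along the way. Zhang \cite{Zh} found a commutative coherent ring with a Gorenstein projective module that is not Gorenstein flat; by Theorem \ref{C} such a module fails to ascend. Our contribution is descent, both where it holds and where it fails.

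Section 2 fixes notation and draws a consequence from a theorem of Neeman. Sections 3 and 4 concern flat modules and end with Theorem \ref{D}. Noetherian rings are treated in Section 5 and arbitrary commutative rings in Section 6. The counterexample occupies Section 7, which depends only on the definitions, and Section 8 records what remains open.

\section{Complexes}

\noindent
Throughout, $R$ is a commutative ring, and unadorned tensor products are over $R$. An $R$-algebra is a ring with a homomorphism from $R$ to its center. Modules are left modules unless we say otherwise.

\begin{ipg}\textbf{Notation.}\label{notation}
Complexes are graded homologically, and $\Co_i(M)$ is the cokernel of the differential $M_{i+1}\to M_i$. The direct sum of copies of $N$ indexed by a set $X$ is written $N^{(X)}$. The residue field at a prime ideal $\p$ is $k(\p)$.

A module is \emph{filtered} by a class of modules if it is the union of a continuous well-ordered chain of submodules, starting at $0$, whose successive quotients lie in that class. By Auslander's lemma \cite[prop.~3]{Au}, a module filtered by modules of projective dimension at most $n$ has projective dimension at most $n$.
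\end{ipg}

\begin{ipg}\textbf{Faithfully flat algebras.}\label{ff}
Let $S$ be a faithfully flat $R$-algebra. The $R$-module $S/R$ is flat, so $N\to S\otimes N$ is injective for every $R$-module $N$. Flat $S$-modules are flat over $R$, and injective right $S$-modules are injective over $R$. For an $R$-module $M$ and an $S$-module $N$ we use without comment the isomorphisms
\[
\Ext^i_S(S\otimes M,N)\;\cong\;\Ext^i_R(M,N)\,.
\]
\end{ipg}

\begin{ipg}\textbf{Gorenstein projective modules.}\label{defs}
Let $A$ be a ring. An $A$-module is called \emph{Gorenstein projective} if it is isomorphic to $\Co_0(T)$ for an acyclic complex $T$ of projective modules such that $\Hom_A(T,L)$ is acyclic for all projective $L$. Such a complex is \emph{totally acyclic}. The module is
\begin{itemize}
\item \emph{Ding projective} \cite{DLM,Gi} if $T$ can be chosen with $\Hom_A(T,F)$ acyclic for all flat modules $F$;
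\item \emph{projectively coresolved Gorenstein flat}, or PGF \cite{SS}, if $T$ can be chosen with $J\otimes_A T$ acyclic for all injective right modules $J$.
\end{itemize}
\v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[thm.~4.4]{SS} prove that an acyclic complex of projective modules with the second property also has the first.

We need one result of Holm \cite[cor.~2.11]{Ho}: Let $0\to G'\to G\to M\to 0$ be exact with $G'$ and $G$ Gorenstein projective. If $\Ext^1_A(M,L)=0$ holds for all projective $L$, then $M$ is Gorenstein projective.
\end{ipg}

\begin{ipg}\textbf{Dimension.}\label{dim}
The Gorenstein projective dimension of an unbounded complex is due to Veliche. By \cite[thm.~3.4]{Ve} it is determined as follows. Let $M$ be an $A$-complex and $P\to M$ any semi-projective resolution. For an integer $g$ one has $\Gpd_A M\le g$ if and only if $\Ho_i(M)=0$ holds for $i>g$ and $\Co_g(P)$ is Gorenstein projective. In particular, a module with $\Gpd_A M<\infty$ has $\Ext^i_A(M,A)=0$ for $i\gg0$.
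\end{ipg}

\begin{ipg}\textbf{Complexes of flat modules.}\label{neeman}
A module $W$ is \emph{cotorsion} if $\Ext^1_A(F,W)$ vanishes for all flat $F$; the higher Ext groups then vanish too. Every module embeds in a cotorsion module with flat cokernel \cite{BEE}.

A complex $K$ of flat modules is \emph{pure acyclic} if it is acyclic and all $\Co_i(K)$ are flat; equivalently, $N\otimes_A K$ is acyclic for all right modules $N$. Neeman \cite[prop.~8.1, thm.~8.6]{Ne} proves:
\begin{enumerate}
\item[(a)] If $P$ is a complex of projective modules and $K$ a pure acyclic complex of flat modules, then $\Hom_A(P,K)$ is acyclic.
\item[(b)] For each complex $Z$ of flat modules there is a complex $P$ of projective modules and a morphism $P\to Z$ with pure acyclic cone.
\end{enumerate}
Adding a contractible complex to $P$ makes the morphism in (b) surjective. Its kernel is then a pure acyclic complex of flat modules.
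\end{ipg}

\begin{lem}\label{replace}
Let $Z$ be a complex of flat $R$-modules with $\Ho_i(Z)=0$ for $i\ge0$. Assume that $\Hom_R(Z,W)$ is acyclic for every flat cotorsion module $W$. There is a complex $P$ of projective modules with the following properties.
\begin{enumerate}
\item[(a)] $\Ho(P)\cong\Ho(Z)$ holds, and $\Hom_R(P,F)$ is acyclic for every flat module $F$.
\item[(b)] The module $M'=\Co_{-1}(P)$ has $\Ext^{>0}_R(M',F)=0$ for every flat module $F$.
\item[(c)] There is an exact sequence $0\to\Co_0(Z)\to L\to M'\to0$ with $L$ flat.
\end{enumerate}
\end{lem}

\begin{proof}
Take an exact sequence $0\to K\to P\to Z\to0$ as in \ref{neeman}; it gives $\Ho(P)\cong\Ho(Z)$. Let $W$ be flat cotorsion. The functor $\Hom_R(-,W)$ preserves short exact sequences of flat modules, so $\Hom_R(K,W)$ and hence $\Hom_R(P,W)$ are acyclic.

A flat module $F$ fits in a pure acyclic complex $0\to F\to W^0\to W^1\to\cdots$ with all $W^i$ flat cotorsion. By \ref{neeman}(a) the map $\Hom_R(P,F)\to\Hom_R(P,W^\bullet)$ is a quasi-isomorphism. Its target is the limit of the surjective tower of acyclic complexes $\Hom_R(P,W^{\le n})$, so it is acyclic. This proves (a). Part (b) follows, as $P_{\ge-1}$ is a projective resolution of $M'$.

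Set $L=P_{-1}/\partial(K_0)$. This module is an extension of $Z_{-1}$ by $\Co_{-1}(K)$, so it is flat. The surjection $L\to M'$ has kernel $\partial(P_0)/\partial(K_0)$. As $\Ho_0(P)=0$, the differential identifies $\Co_0(P)$ with $\partial(P_0)$. The kernel is therefore $\Co_0(P)$ modulo the image of $K_0$, which is $\Co_0(Z)$.
\end{proof}

\section{D\'evissage of flat modules}

\noindent
This section presents the method of Raynaud and Gruson in a form that handles countably many algebras at once.

\begin{ipg}\label{split}
Let $Q$ be a complex of free $A$-modules concentrated in non-negative degrees. Call $Q$ \emph{split} if there is an $A$-linear map $\sigma\colon Q\to Q$ of degree $1$ such that $\partial\sigma+\sigma\partial$ is the identity in all positive degrees. In that case $\Ho_{>0}(N\otimes_A Q)=0$ holds for every right module $N$. Moreover, $\partial\sigma$ is an idempotent on $Q_0$ with image $\partial(Q_1)$, so $\Ho_0(Q)$ is projective. Conversely, a free resolution of a projective module is split.
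\end{ipg}

\begin{lem}\label{devissage}
Let $F$ be a flat $R$-module, and let $A_0,A_1,\dots$ be $R$-algebras such that $A_n\otimes F$ is projective over $A_n$ for each $n$. There is a set $\mathcal Q$ of complexes of countably generated free $R$-modules, concentrated in non-negative degrees, such that:
\begin{enumerate}
\item[(a)] $A_n\otimes Q$ is split for all $n$ and all $Q\in\mathcal Q$.
\item[(b)] If $\Ho_{>0}(Q)=0$ holds for all $Q\in\mathcal Q$, then $F$ is filtered by the modules $\Ho_0(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be a free resolution of $F$ with a fixed homogeneous basis. Since $F$ is flat, $A_n\otimes P$ resolves the projective module $A_n\otimes F$, so it is split by a map $\sigma_n$. Call a set of basis elements \emph{closed} if the images of its members under $\partial$ and all the $\sigma_n$ involve only members of the set. Each basis element lies in a countable closed set, and unions of closed sets are closed.

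Thus $P$ is the union of a continuous chain of subcomplexes $P^\alpha$ spanned by closed sets, with $P^0=0$ and each $P^{\alpha+1}/P^\alpha$ countably generated. Let $\mathcal Q$ consist of these quotients. The maps $\sigma_n$ pass to them, which gives (a). Under the hypothesis in (b), each map $\Ho_0(P^\alpha)\to\Ho_0(P^{\alpha+1})$ is injective with cokernel $\Ho_0(P^{\alpha+1}/P^\alpha)$. Homology commutes with direct limits, so these modules form the desired filtration.
\end{proof}

For commutative $S$ the next result is in \cite[II.3.1]{RG}. We include the proof because our algebras need not be commutative.

\begin{prp}\label{RG}
Let $S$ be a faithfully flat $R$-algebra and $F$ a flat $R$-module. If $S\otimes F$ is projective over $S$, then $F$ is projective.
\end{prp}

\begin{proof}
Apply Lemma \ref{devissage} with $A_n=S$ for all $n$. For $Q\in\mathcal Q$ and every $R$-module $N$, faithful flatness and \ref{split} yield $\Ho_{>0}(N\otimes Q)=0$. Thus $Q$ resolves a countably generated flat module whose base change to $S$ is projective, and $F$ is filtered by such modules. We may therefore assume that $F$ is countably generated.

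By \cite[II.2.1--2.2]{RG}, a countably generated flat module $F$ is projective if the map $(\prod N_i)\otimes F\to\prod(N_i\otimes F)$ is injective for every family of modules $N_i$. Consider the composite
\[
\textstyle(\prod N_i)\otimes F\lra\big(\prod (N_i\otimes S)\big)\otimes_S(S\otimes F)\lra\prod(N_i\otimes S\otimes F)\,.
\]
The first map is injective as $F$ is flat, and the second as $S\otimes F$ is projective. The composite factors through the map in question, which is thus injective.
\end{proof}

\section{A test for projectivity}

\noindent
The obstacle to proving Theorem \ref{D} is that $F$ may, a priori, have infinite projective dimension. We overcome it by covering $\Spec R$ with the spectra of countably many rings of finite global dimension.

\begin{ipg}\label{shelah}
We use the following case of Shelah's singular compactness theorem \cite[thm.~7.29]{GT}. Let $\lambda$ be a singular cardinal and $M$ a module generated by $\lambda$ elements. Assume that for each regular uncountable $\kappa<\lambda$ there is a set of projective submodules of $M$ with these properties:
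\begin{itemize}
\item it contains $0$, and each member is generated by fewer than $\kappa$ elements;
\item it is closed under unions of well-ordered chains of length less than $\kappa$;
\item every subset of $M$ of cardinality less than $\kappa$ lies in some member.
\end{itemize}
Then $M$ is projective.
\end{ipg}

The proof of the next lemma follows the pattern of the solution to the Baer splitting problem \cite{EFS,ABH}; see also \cite{ST}.

\begin{lem}\label{baer}
Let $A$ be a commutative von Neumann regular ring, $N$ a faithful $A$-module, and $f\colon P\to P'$ a homomorphism of free $A$-modules. If $\Hom_A(f,N^{(X)})$ is surjective for every set $X$, then $f$ is split injective.
\end{lem}

\begin{proof}
Call a homomorphism of free modules \emph{good} if it satisfies the hypothesis. Fix bases $B$ of $P$ and $B'$ of $P'$. We argue by induction on $\lambda=|B|+|B'|$.

\emph{The countable case.} Let $x\in P$ have coefficient $a\ne0$ at $b\in B$, and choose $y\in N$ with $ay\neq0$. The map that sends $b$ to $y$ and the other basis elements to $0$ does not vanish on $x$, and it factors through $f$. So $f$ is injective.

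Let $L$ be spanned by a finite subset of $B'$. We claim that $f^{-1}(L)$ involves only finitely many elements of $B$. If not, there are distinct $b_1,b_2,\dots\in B$ and elements $x_n\in f^{-1}(L)$ with coefficient $a_n\neq0$ at $b_n$. Choose $y_n\in N$ with $a_ny_n\ne0$. Let $\varphi\colon P\to N^{(\mathbb N)}$ send $b_n$ to $y_n$, placed in coordinate $n$, and the other basis elements to $0$. Then $\varphi(x_n)$ is non-zero in coordinate $n$. But $\varphi=\psi f$ holds for some $\psi$, and $\psi(L)$ involves only finitely many coordinates. This contradiction proves the claim.

Consequently $f^{-1}(L)$ is the kernel of a map from a finitely generated free module to the free module $P'/L$, so it is finitely generated by regularity of $A$. Thus $\operatorname{Coker}f$ is the union of an ascending sequence of finitely presented submodules. The successive quotients are finitely presented, hence projective. So $\operatorname{Coker}f$ is projective and $f$ splits.

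Now let $\lambda$ be uncountable. View homomorphisms of $A$-modules as modules over the ring of triangular $2\times2$ matrices over $A$. The projective ones are the split injections between projective $A$-modules. Call a pair of subsets $J\subseteq B$ and $J'\subseteq B'$ \emph{closed} if $f$ maps the span of $J$ into the span of $J'$. A closed pair defines a submodule of $f$. It is good, because maps defined on the span of $J$ extend to $P$.

\emph{The singular case.} By the induction hypothesis, closed pairs of cardinality less than $\lambda$ define projective submodules. Those of cardinality less than $\kappa$ form a set as required in \ref{shelah}, so $f$ is projective.

\emph{The regular case.} Exhaust $(B,B')$ by a continuous increasing chain of closed pairs $(J_\alpha,J'_\alpha)_{\alpha<\lambda}$ of cardinality less than $\lambda$, starting with the empty pair. Denote the spans by $P_\alpha$ and $P'_\alpha$. For $\alpha<\beta$ let $f_{\alpha\beta}\colon P_\beta/P_\alpha\to P'_\beta/P'_\alpha$ be the induced map. Let $E$ be the set of those $\alpha$ for which some $f_{\alpha\beta}$ is not good; note that $0\notin E$. For $\alpha\in E$ choose such a $\beta=\beta(\alpha)$, a direct sum $N_\alpha$ of copies of $N$, and a map $\varphi_\alpha\colon P_\beta/P_\alpha\to N_\alpha$ that does not factor through $f_{\alpha\beta}$.

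The ordinals $\delta<\lambda$ such that $\beta(\alpha)<\delta$ holds for all $\alpha\in E$ below $\delta$ form a closed unbounded set $\Gamma$. The sets $J_{\beta(\alpha)}\smallsetminus J_\alpha$ with $\alpha\in E\cap\Gamma$ are pairwise disjoint. Let
\[
\textstyle\varphi\colon P\lra\bigoplus_{\alpha\in E\cap\Gamma}N_\alpha
\]
agree with $\varphi_\alpha$ on $J_{\beta(\alpha)}\smallsetminus J_\alpha$ and vanish on the remaining basis elements. Write $\varphi=\psi f$. As $\lambda$ is regular, there is a closed unbounded set $\Gamma'$ such that $\psi(P'_\delta)\subseteq\bigoplus_{\alpha<\delta}N_\alpha$ holds for $\delta\in\Gamma'$. If there were a $\delta$ in $E\cap\Gamma\cap\Gamma'$, then the $\delta$-component of $\psi$ would vanish on $P'_\delta$ and so give a factorization of $\varphi_\delta$ through $f_{\delta\beta(\delta)}$.

Hence $E$ is disjoint from $\Gamma\cap\Gamma'$. Along the subchain indexed by $\{0\}\cup(\Gamma\cap\Gamma')$ all successive quotients are good, so projective by the induction hypothesis. Thus $f$ is projective.
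\end{proof}

\begin{ipg}\label{Sh}
For the rest of the section $R$ is noetherian. For $h\ge0$ let $\cS_h$ be the set of prime ideals $\q$ such that
\begin{enumerate}
\item[(1)] $\q$ can be generated by $h$ elements, and
\item[(2)] there is a countable multiplicative set $U$ with $\q R_U$ a maximal ideal of $R_U$.
\end{enumerate}
\end{ipg}

\begin{lem}\label{dense}
For each prime ideal $\p$ there is an $h$ such that $\p$ is an intersection of members of $\cS_h$.
\end{lem}

\begin{proof}
Otherwise there is, for each $h$, an element $x_h\notin\p$ that belongs to every member of $\cS_h$ containing $\p$. These elements generate a countable multiplicative set $U$ disjoint from $\p$. Choose a prime $\q\supseteq\p$ with $\q R_U$ maximal in $R_U$. If $\q$ is generated by $h$ elements, then it lies in $\cS_h$ and so contains $x_h$. This is impossible, as $\q$ is disjoint from $U$.
\end{proof}

\begin{lem}\label{Ah}
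For each $h$ there is a commutative von Neumann regular $R$-algebra $A_h$ with the following properties.
\begin{enumerate}
\item[(a)] If a prime $\p$ is an intersection of members of $\cS_h$, then $R\to k(\p)$ factors through $A_h$.
\item[(b)] The resulting $A_h$-module $\bigoplus_{\q\in\cS_h}k(\q)$ is faithful.
\item[(c)] The global dimension of $A_h$ is at most $h$.
\end{enumerate}
\end{lem}

\begin{proof}
Olivier \cite{Ol} constructs a homomorphism from $R$ to a commutative von Neumann regular ring $R^a$ that induces isomorphisms of residue fields and identifies $\Spec R^a$ with $\Spec R$ in the constructible topology. Let $A=A_h$ be the image of $R^a$ in $\prod_{\q\in\cS_h}k(\q)$. Part (b) is clear, and $\Spec A$ is the closure $Z$ of $\cS_h$ in the constructible topology.

As $R$ is noetherian, each set $\V(\p)$ is open and closed in that topology, and the sets $\V(\p)\smallsetminus\V(x)$ with $x\notin\p$ form a neighborhood basis at $\p$. This gives (a). It also shows that every $\p\in Z$ is contained in a member of $\cS_h$, so that $\hgt\p\le h$ holds by Krull's height theorem.

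For $\p\in Z$ let $e_\p\in A$ be the idempotent with support $\V(\p)\cap Z$. If $M\ne0$ is an $A$-module and $\p$ has maximal height in its support, then $e_\p M$ is supported at $\p$ alone, so it is a non-zero $k(\p)$-vector space. It follows by transfinite induction that every $A$-module is filtered by fields $k(\p)$ with $\p$ in its support. The kernel of $e_\p A\to k(\p)$ is supported on primes that strictly contain $\p$. Descending induction on $\hgt\p$ and Auslander's lemma now yield $\pd_Ak(\p)\le h-\hgt\p$, and (c) follows.
\end{proof}

\begin{thm}\label{test}
Let $R$ be commutative noetherian, $S$ a faithfully flat $R$-algebra, and $F$ a flat $R$-module. If $\Ext^i_R(F,S^{(X)})=0$ holds for all $i>0$ and all sets $X$, then $F$ is projective.
\end{thm}

\begin{proof}
By dimension shifting, $\Ext^{>0}_R(F,S\otimes L)$ vanishes for every $R$-module $L$ of finite projective dimension. Fix $h$, and let $\mathcal V$ be the class of modules $\bigoplus_{\q\in\cS_h}V_\q$ with $V_\q$ a vector space over $k(\q)$. These are $A_h$-modules, and flatness of $F$ gives
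\begin{equation}\label{eq:ext}
\Ext^i_R(F,V)\;\cong\;\Ext^i_{A_h}(A_h\otimes F,V)\quad\text{for } V\in\mathcal V\,.
\end{equation}

\emph{Claim 1:} One has $\Ext^{>0}_R(F,V)=0$ for all $V\in\mathcal V$.

For $\q\in\cS_h$ choose $h$ generators and a set $U$ as in \ref{Sh}. Let $Y(\q)$ be the Koszul complex on the generators, tensored with $R_U$. Its modules have projective dimension at most $1$ over $R$, since $U$ is countable. Its homology modules are $k(\q)$-vector spaces, with $\Ho_0(Y(\q))=k(\q)$. For a set $X$ put
\[
\textstyle Y\;=\;S\otimes\bigoplus_{\q\in\cS_h}Y(\q)^{(X)}\,.
\]
This complex is concentrated in degrees $0,\dots,h$, and $\Ext^{>0}_R(F,Y_j)=0$ holds for all $j$. Hence the cohomology $\Ho^t(\RHom_R(F,Y))$ vanishes for $t>0$. Every module $\Ho_j(Y)$ belongs to $\mathcal V$. As $S\otimes k(\q)\neq0$, any given $V\in\mathcal V$ is a direct summand of $\Ho_0(Y)$ when $X$ is large enough.

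By \eqref{eq:ext} and Lemma \ref{Ah}(c), the functor $\Ext^i_R(F,-)$ vanishes on $\mathcal V$ for $i>h$. Let $t>0$ and assume that it vanishes for all $i>t$. Then $\Ext^{t+1+j}_R(F,\Ho_j(Y))$ is zero for $j\ge1$, so the map
\[
0=\Ho^t(\RHom_R(F,Y))\lra\Ext^t_R(F,\Ho_0(Y))
\]
is surjective. Thus $\Ext^t_R(F,-)$ vanishes on $\mathcal V$, and the claim follows by descending induction.

\emph{Claim 2:} The $A_h$-module $A_h\otimes F$ is projective.

Its projective dimension $n$ is finite. Suppose $n>0$. Then its $(n-1)$st syzygy is the cokernel of a non-split injection $f$ of free modules. Set $N=\bigoplus_{\q\in\cS_h}k(\q)$. By Claim 1 and \eqref{eq:ext}, the map $\Hom_{A_h}(f,N^{(X)})$ is surjective for all $X$. This contradicts Lemma \ref{baer}.

\emph{Claim 3:} One has $\pd_RF\le1$.

Claim 2 holds for every $h$, so Lemma \ref{devissage} applies to the algebras $A_0,A_1,\dots$. Let $Q\in\mathcal Q$. Lemmas \ref{dense} and \ref{Ah}(a) together with \ref{split} yield $\Ho_{>0}(k(\p)\otimes Q)=0$ for every prime $\p$.

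We deduce that $\Ho_{>0}(R/\mathfrak a\otimes Q)=0$ holds for every ideal $\mathfrak a$. If not, let $\p$ be maximal among the counterexamples. It is prime, because $R/\p$ has a finite filtration by modules $R/\q$ with $\q\supseteq\p$ prime. For $x\notin\p$ and $j>0$ one has $\Ho_{j+1}(R/(\p,x)\otimes Q)=0$, so $x$ acts injectively on $\Ho_j(R/\p\otimes Q)$. That module therefore embeds in $\Ho_j(k(\p)\otimes Q)=0$, a contradiction.

So $Q$ resolves a countably presented flat module, and such a module has projective dimension at most $1$ \cite[thm.~I.3.2]{La}. The claim follows from Lemma \ref{devissage}(b) and Auslander's lemma.

Finally, $S\otimes F$ has projective dimension at most $1$ over $S$, and $\Ext^1_S(S\otimes F,-)$ vanishes on projective $S$-modules. Hence $S\otimes F$ is projective, and Proposition \ref{RG} finishes the proof.
\end{proof}

\section{Base change over noetherian rings}

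\noindent
In this section $R$ is commutative noetherian and $S$ is a faithfully flat $R$-algebra. The first lemma reaches the local rings of $R$ through \v{C}ech complexes, which are also a tool in \cite{HLZ}.

\begin{lem}\label{tor}
Let $M$ be an $R$-module such that $S\otimes M$ is Gorenstein projective over $S$. Then $\Tor^R_{>0}(I,M)=0$ holds for every injective $R$-module $I$.
\end{lem}

\begin{proof}
We may assume that $I$ is the injective hull of $R/\p$ for a prime $\p$. Choose a maximal ideal $\m\supseteq\p$. Let $\Rh$ be the $\m$-adic completion, $E$ the injective hull of $R/\m$, and $D$ a normalized dualizing complex for $\Rh$, bounded and consisting of injective modules. Since $R_\m\to\Rh$ is faithfully flat, $I$ embeds in $\Rh\otimes I$. Hence $I$ is an $R$-direct summand of an injective $\Rh$-module $J$, and it suffices to prove $\Tor^R_{>0}(J,M)=0$.

The module $S\otimes E$ has commuting actions of $S$ and $\Rh$, and it is injective over $\Rh$. Thus
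\[
\Phi\;=\;\Hom_{\Rh}(-,S\otimes E)
\]
is an exact functor from $\Rh$-modules to $S$-modules that turns direct sums into products. Let $T$ be a totally acyclic $S$-complex with $\Co_0(T)\cong S\otimes M$. The functor $\Hom_S(T,-)$ is exact and takes bounded acyclic complexes to acyclic ones. Therefore the bounded $\Rh$-complexes $X$ with $\Hom_S(T,\Phi(X))$ acyclic form a thick subcategory $\mathcal T$ of the bounded derived category. Along with $X$ it contains all direct sums of copies of $X$.

Let $\check C$ be the \v{C}ech complex over $R$ on a set of generators of $\m$. Local duality \cite[V.6]{Ha} gives $\Hom_{\Rh}(D,E)\simeq\Rh\otimes\check C\simeq\check C$ in the derived category over $R$. Replacing $D$ by a resolution by finitely generated free modules, one obtains isomorphisms
\[
\Phi(D)\;\simeq\;S\otimes\Hom_{\Rh}(D,E)\;\simeq\;S\otimes\check C
\]
in the derived category over $S$. The modules in $S\otimes\check C$ have projective dimension at most $1$ over $S$, so $D$ belongs to $\mathcal T$. Hence so does $D\otimes_{\Rh}L$ for every bounded complex $L$ of projective $\Rh$-modules.

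The bounded complex $\Hom_{\Rh}(D,J)$ consists of flat $\Rh$-modules. These have finite projective dimension, as $\Rh$ has finite Krull dimension; see \cite[prop.~6]{Je} and \cite[II.3.2.6]{RG}. So $\Hom_{\Rh}(D,J)$ is quasi-isomorphic to such a complex $L$. The evaluation isomorphism \cite[lem.~4.4]{AF} yields
\[
D\otimes_{\Rh}L\;\simeq\;\RHom_{\Rh}(\RHom_{\Rh}(D,D),J)\;\simeq\;J\,,
\]
whence $J$ is in $\mathcal T$. In particular, $\Ext^{>0}_R(M,\Phi(J))=0$ holds.

The $\Rh$-linear injection $E\to S\otimes E$ splits, so $\Hom_{\Rh}(J,E)$ is an $R$-direct summand of $\Phi(J)$. For $i>0$ one thus has
\[
\Hom_{\Rh}(\Tor^R_i(J,M),E)\;\cong\;\Ext^i_R(M,\Hom_{\Rh}(J,E))\;=\;0\,.
\]
As $E$ is an injective cogenerator over $\Rh$, this proves the lemma.
\end{proof}

\begin{prp}\label{step}
Let $M$ be an $R$-module such that $S\otimes M$ is Gorenstein projective over $S$. There is an exact sequence $0\to M\to L\to M'\to0$ in which $L$ is projective, $S\otimes M'$ is Gorenstein projective over $S$, and $\Ext^{>0}_R(M',F)=0$ holds for every flat $R$-module $F$.
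\end{prp}

\begin{proof}
Over a noetherian ring every module has a flat preenvelope \cite[prop.~6.5.1]{EJ}; this is a map to a flat module through which all maps to flat modules factor. Build a complex $Z$ as follows. Let $Z_{\ge0}$ be a projective resolution of $M$, and for $i\le0$ let $\Co_i(Z)\to Z_{i-1}$ be a flat preenvelope. The module $M$ embeds in $S\otimes M$, hence in a projective $S$-module, which is flat over $R$. So $M\to Z_{-1}$ is injective, and $\Ho_i(Z)=0$ holds for $i\ge0$.

Let $W$ be flat cotorsion and write $(-)^+$ for $\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. The module $W^+$ is injective and $W^{++}$ is flat. The pure embedding $W\to W^{++}$ thus has flat cokernel, and it splits. By Lemma \ref{tor} one has $\Ext^i_R(M,W^{++})\cong\Tor_i^R(W^+,M)^+=0$ for $i>0$. So $\Hom_R(Z,W)$ is exact at $\Hom_R(Z_i,W)$ for $i>0$. For $i\le0$ it is exact by the choice of preenvelopes.

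Lemma \ref{replace} now provides an exact sequence $0\to M\to L\to M'\to0$ with $L$ flat and $\Ext^{>0}_R(M',-)$ zero on flat modules. A free $S$-module $S^{(X)}$ is flat over $R$, so $\Ext^{>0}_R(-,S^{(X)})$ vanishes on $M'$. It vanishes on $M$ by hypothesis, and hence on $L$. By Theorem \ref{test} the module $L$ is projective. Holm's result from \ref{defs}, applied to $0\to S\otimes M\to S\otimes L\to S\otimes M'\to0$, shows that $S\otimes M'$ is Gorenstein projective.
\end{proof}

\begin{thm}\label{modules}
Let $R$ be commutative noetherian and $S$ a faithfully flat $R$-algebra. For an $R$-module $M$ the following conditions are equivalent.
\begin{enumerate}
\item[$(i)$] $M$ is Gorenstein projective.
\item[$(ii)$] $M$ is Ding projective.
\item[$(iii)$] $S\otimes M$ is Gorenstein projective over $S$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume $(iii)$. Iterating Proposition \ref{step} gives an exact sequence $0\to M\to T_{-1}\to T_{-2}\to\cdots$ with all $T_i$ projective. Splice it with a projective resolution of $M$ to get an acyclic complex $T$. For $i<0$, and hence for all $i$, the functor $\Ext^{>0}_R(\Co_i(T),-)$ vanishes on flat modules. This proves $(ii)$.

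Assume $(ii)$ and let $T$ be a complex as in \ref{defs}. Then $S\otimes T$ is acyclic. For a projective $S$-module $L$ the complex $\Hom_S(S\otimes T,L)\cong\Hom_R(T,L)$ is acyclic, as $L$ is flat over $R$. This proves $(iii)$.

The equivalence of $(i)$ and $(ii)$ is the case $S=R$ of what has just been shown.
\end{proof}

\begin{thm}\label{complexes}
Let $R$ be commutative noetherian and $S$ a faithfully flat $R$-algebra. Every $R$-complex $M$ satisfies $\Gpd_RM=\Gpd_S(S\otimes M)$.
\end{thm}

\begin{proof}
Let $P\to M$ be a semi-projective resolution. Then $S\otimes P\to S\otimes M$ is a semi-projective resolution over $S$. One has $\Ho_i(S\otimes M)\cong S\otimes\Ho_i(M)$ and $\Co_g(S\otimes P)\cong S\otimes\Co_g(P)$. By \ref{dim}, faithful flatness, and Theorem \ref{modules}, an integer $g$ bounds one of the two dimensions if and only if it bounds the other.
\end{proof}

\begin{rmk}
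The equivalence of $(i)$ and $(ii)$ in Theorem \ref{modules} is the commutative case of the main result of \cite{HLZ}. The hypotheses on $R$ and $S$ in Theorem \ref{modules} are those of \cite[thm.~1.3]{CKL} on Gorenstein injective modules. Unlike the injective result for complexes \cite[thm.~1.2]{CKL}, Theorem \ref{complexes} needs no bound on the homology of $M$ and none on the projective dimension of flat modules. It applies, for instance, to the product of the completions of $R$ at all maximal ideals.
\end{rmk}

\section{Base change over arbitrary rings}

\noindent
Now $R$ is any commutative ring, and $S$ is a faithfully flat $R$-algebra.

\begin{lem}\label{admissible}
Let $M$ be an $R$-module for which there is an exact sequence of $S$-modules
\begin{equation}\label{eq:adm}
0\lra S\otimes M\lra L\lra G\lra0
\end{equation}
with $L$ flat and $G$ Ding projective. Then:
\begin{enumerate}
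\item[(a)] $\Ext^{>0}_R(M,W)=0$ holds for every flat cotorsion $R$-module $W$.
\item[(b)] $M$ embeds in a flat $R$-module with a cokernel that again admits a sequence of the form \eqref{eq:adm}.
\end{enumerate}
\end{lem}

\begin{proof}
(a): Embed the flat $S$-module $S\otimes W$ in a cotorsion $S$-module $W'$ with flat cokernel; then $W'$ is flat. The $R$-module $W'/W$ is an extension of $W'/(S\otimes W)$ by $(S/R)\otimes W$, so it is flat, and $W$ is an $R$-direct summand of $W'$. The functor $\Ext^{>0}_S(-,W')$ vanishes on $L$ and on $G$, hence on $S\otimes M$. Thus $\Ext^{>0}_R(M,W')$ is zero.

(b): The composite $M\to S\otimes M\to L$ is injective and $L$ is flat over $R$. Set $M'=L/M$. Multiplication $S\otimes L\to L$ is a surjection of flat $S$-modules, so its kernel $L'$ is flat. Its restriction to $S\otimes M$ is the embedding from \eqref{eq:adm}, so there is an exact sequence
\[
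0\lra L'\lra S\otimes M'\lra G\lra0\,.
\]
It splits, because $G$ is Ding projective and $L'$ is flat. Choose an exact sequence $0\to G\to Q\to G'\to0$ with $Q$ projective and $G'$ Ding projective. Then $S\otimes M'$ embeds in $L'\oplus Q$ with cokernel $G'$.
\end{proof}

\begin{thm}\label{ding}
Let $R$ be a commutative ring. For an $R$-module $M$ the following conditions are equivalent.
\begin{enumerate}
\item[$(i)$] $M$ is Ding projective.
\item[$(ii)$] $S\otimes M$ is Ding projective for some faithfully flat $R$-algebra $S$.
\item[$(iii)$] $S\otimes M$ is Gorenstein projective for every faithfully flat $R$-algebra $S$.
\end{enumerate}
\end{thm}

\begin{proof}
Flat $S$-modules are flat over $R$, so Ding projectivity ascends to every faithfully flat algebra $S$. Thus $(i)$ implies $(ii)$ and $(iii)$.

$(ii)\Rightarrow(i)$: The module $M$ admits a sequence \eqref{eq:adm}. Repeated use of Lemma \ref{admissible}(b) yields an acyclic complex $Z$ of flat $R$-modules with $\Co_0(Z)\cong M$. By Lemma \ref{admissible}(a), the complex $\Hom_R(Z,W)$ is acyclic for every flat cotorsion module $W$. The complex $P$ from Lemma \ref{replace} is then acyclic, so there is an exact sequence
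\[
0\lra M\lra F\lra M'\lra0
\]
with $F$ flat and $M'=\Co_{-1}(P)$ Ding projective.

Both $S\otimes M$ and $S\otimes M'$ are Ding projective, so $\Ext^1_S(S\otimes F,-)$ vanishes on flat $S$-modules. A surjection from a free module onto $S\otimes F$ has flat kernel, and therefore it splits. By Proposition \ref{RG} the module $F$ is projective. Splice a projective resolution of $M$ with $F\to P_{-2}\to P_{-3}\to\cdots$. The result is an acyclic complex of projective modules whose cokernels in negative degrees are those of $P$. It shows that $M$ is Ding projective.

$(iii)\Rightarrow(i)$: Taking $S=R$ gives a totally acyclic complex $T$ with $\Co_0(T)\cong M$. Taking for $S$ the trivial extension of $R$ by a flat module $F$ gives $\Ext^{>0}_R(M,F)=0$. Let $i\le0$ and assume that $\Ext^{>0}_R(\Co_i(T),-)$ vanishes on flat modules. A map from $\Co_i(T)$ to a flat module $F$ lifts along a surjection from a free module onto $F$, as the kernel is flat. By total acyclicity the lift extends to $T_{i-1}$. It follows that $\Ext^{>0}_R(\Co_{i-1}(T),F)=0$. By induction, $\Hom_R(T,F)$ is acyclic for all flat $F$.
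\end{proof}

\begin{thm}\label{pgf}
Let $R$ be a commutative ring and $S$ a faithfully flat $R$-algebra. An $R$-module $M$ is PGF if and only if $S\otimes M$ is PGF over $S$.
\end{thm}

\begin{proof}
Ascent holds because injective right $S$-modules are injective over $R$. Conversely, let $T$ be a complex exhibiting $S\otimes M$ as a PGF module. By \ref{defs} and Theorem \ref{ding} there is a complex $P$ exhibiting $M$ as Ding projective. The complexes $T$ and $S\otimes P$ are totally acyclic with isomorphic cokernels in degree $0$, so the usual comparison argument makes them homotopy equivalent.

Let $I$ be an injective $R$-module. The right $S$-module $J=\Hom_R(S,I)$ is injective. The surjection $J\to I$ splits over $R$, as its kernel $\Hom_R(S/R,I)$ is injective. Thus $I\otimes P$ is a direct summand of $J\otimes_S(S\otimes P)$, which is homotopy equivalent to the acyclic complex $J\otimes_ST$.
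\end{proof}

\section{A counterexample}

\noindent
In this section $k=\mathbb F_2$, and all tensor products are over $k$ unless otherwise indicated. The example comes from an involution of a profinite set with a single fixed point.

\begin{ipg}\label{setup}
Let $\Omega$ be a set of cardinality $\aleph_\omega$, and let $B$ be the ring of locally constant functions $\mathbb F_3^{\,\Omega}\to k$. Each such function depends on finitely many of the coordinates $y_\alpha$. Let $A\subset B$ be the subring of functions $f$ with $f(-y)=f(y)$. Both rings are Boolean. Every $A$-module is flat, in particular $B$ and $B/A$ are, so $B$ is faithfully flat over $A$.

For $\alpha\in\Omega$ let $e_\alpha\in A$ be the characteristic function of the set $\{y_\alpha\neq0\}$. For a finite set $\sigma\subset\Omega$ put $e_\sigma=\prod_{\alpha\in\sigma}e_\alpha$. Define a complex $P$ of projective $A$-modules by
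\[
\textstyle P_j\;=\;\bigoplus_{|\sigma|=j}Ae_\sigma\,,
\]
with differential the sum of the inclusions $Ae_\sigma\to Ae_{\sigma\smallsetminus\alpha}$ for $\alpha\in\sigma$. No signs are needed in characteristic $2$.

For $\Gamma\subseteq\Omega$ and an $A$-module $N$, let $K(\Gamma;N)$ be the complex whose $j$-cochains $c$ assign an element $c(\sigma)\in e_\sigma N$ to each $j$-element subset $\sigma$ of $\Gamma$. Its differential is
\[
\textstyle(\delta c)(\sigma)\;=\;e_\sigma\sum_{\alpha\in\sigma}c(\sigma\smallsetminus\alpha)\,.
\]
Notice that $\Hom_A(P,N)$ is $K(\Omega;N)$.
\end{ipg}

The vanishing below is of the kind discovered by Osofsky \cite{Os} and Mitchell \cite{Mi}, where a set of size $\aleph_m$ contributes cohomology only in degree $m+1$.

\begin{lem}\label{ghost}
The complex $\Hom_A(P,B\otimes V)$ is acyclic for every $k$-vector space $V$, but $\Hom_A(P,A)$ is not acyclic.
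\end{lem}

\begin{proof}
Write $K(\Gamma)$ for $K(\Gamma;B\otimes V)$. Elements of $B\otimes V$ are functions with values in $V$ that depend on finitely many coordinates. We start with a gluing principle.

\emph{Claim 1:} Let $\Gamma$ be the union of a continuous well-ordered chain of subsets $\Gamma_\beta$ with $\Ho^{j-1}(K(\Gamma_\beta))=0$. If a $j$-cocycle $c$ on $\Gamma$ is a coboundary on each $\Gamma_\beta$, then it is a coboundary.

We construct compatible primitives $b_\beta$ of $c$ on the sets $\Gamma_\beta$. At limit stages take the union. Given $b_\beta$, choose a primitive $b$ on $\Gamma_{\beta+1}$. On $\Gamma_\beta$ the difference $b-b_\beta$ is a cocycle, so it equals $\delta a$ for some $a$. Extend $a$ by zero to $\Gamma_{\beta+1}$ and put $b_{\beta+1}=b-\delta a$.

\emph{Claim 2:} If $|\Gamma|=\aleph_m$, then $\Ho^j(K(\Gamma))=0$ holds for $j\le m$.

Let $c$ be a $j$-cocycle on $\Gamma$, and let $\Gamma'\subset\Gamma$ have smaller cardinality. There is an $\alpha\in\Gamma\smallsetminus\Gamma'$ such that none of the functions $c(\sigma)$ with $\sigma\subseteq\Gamma'$ depends on $y_\alpha$. Let $\rho$ denote the substitution $y_\alpha=1$, and set $b(\tau)=\rho(c(\tau\cup\alpha))$ for $\tau\subseteq\Gamma'$ with $|\tau|=j-1$. Applying $\rho$ to the equation $(\delta c)(\sigma\cup\alpha)=0$ gives $c(\sigma)=(\delta b)(\sigma)$ for $\sigma\subseteq\Gamma'$. So $c$ is a coboundary on $\Gamma'$.

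For $j=0$ this says $c=0$, which settles the case $m=0$. For $m>0$, write $\Gamma$ as the union of a continuous chain of subsets of cardinality $\aleph_{m-1}$, and use Claim 1 and induction on $m$.

For a given $j$, the set $\Omega$ is the union of an ascending sequence of subsets of cardinalities $\aleph_j,\aleph_{j+1},\dots$. Claims 1 and 2 yield $\Ho^j(K(\Omega))=0$, which is the first assertion.

Let $\n\subset A$ be the ideal of functions that vanish at $0$; it is generated by the elements $e_\alpha$. The $A$-linear map $B\to A$ that sends $f$ to the function $f(y)+f(-y)$ has kernel $A$, and its image lies in $\n$. It sends the characteristic function of $\{y_\alpha=1\}$ to $e_\alpha$. Thus there are exact sequences of $A$-modules
\[
0\lra A\lra B\lra\n\lra0\qquad\text{and}\qquad0\lra\n\lra A\lra k\lra0\,.
\]
If $\Hom_A(P,A)$ were acyclic, then the first sequence would make $\Hom_A(P,\n)$ acyclic, and the second would then make $\Hom_A(P,k)$ acyclic. But every $e_\alpha$ annihilates $k$, so the last complex is $k$ concentrated in degree $0$.
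\end{proof}

\begin{thm}\label{example}
There exist faithfully flat homomorphisms $R\to S\to S'$ of commutative coherent rings of Krull dimension zero and an $R$-module $M$ with
\[
\Gpd_RM=\infty\,,\qquad\Gpd_S(S\otimes_RM)=0\,,\qquad\Gpd_{S'}(S'\otimes_RM)=\infty\,.
\]
\end{thm}

\begin{proof}
Let $\Lambda=k[u,v]/(u,v)^2$ with maximal ideal $\mathfrak r$, and set
\[
R=A\otimes\Lambda\,,\qquad S=B\otimes\Lambda\,,\qquad S'=S\times\Lambda\,.
\]
Here $\Lambda$ is an $S$-algebra through evaluation at $0$, which is a flat map $B\to k$. Both homomorphisms are faithfully flat. The three rings are finite free algebras over Boolean rings, so they are coherent of dimension zero.

Let $U$ be a $k$-vector space of countably infinite dimension and choose a linear bijection $\theta\colon U\to\mathfrak r\otimes U$. Let $Y$ be the complex with $Y_i=\Lambda\otimes U$ for all $i\in\mathbb Z$ and with the $\Lambda$-linear differential that extends $\theta$. The kernel and the image of the differential both equal $\mathfrak r\otimes U$. So $Y$ is acyclic, and each $\Co_i(Y)$ is an infinite direct sum of copies of $k$. As $\Lambda$ is not self-injective, $\Ext^1_\Lambda(k,\Lambda)$ is non-zero. Hence $\Hom_\Lambda(Y,\Lambda)$ has non-zero homology in every degree.

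Put $T=P\otimes Y$ and $M=\Co_0(T)$. The complex $T$ consists of projective $R$-modules, and it is acyclic because $Y$ is contractible over $k$. For an $A$-module $N$, adjointness and finiteness of $\dim_k\Lambda$ give
\begin{equation}\label{eq:hom}
\Hom_R(T,N\otimes\Lambda)\;\cong\;\Hom_\Lambda\big(Y,\Hom_A(P,N)\otimes\Lambda\big)\,.
\end{equation}

A free $S$-module has the form $N\otimes\Lambda$ with $N=B\otimes V$. For this $N$ the complex of vector spaces $\Hom_A(P,N)$ is acyclic by Lemma \ref{ghost}, hence contractible, and then \eqref{eq:hom} is contractible too. Thus $S\otimes_RT$ is totally acyclic over $S$, and $S\otimes_RM$ is Gorenstein projective.

For $N=A$ the complex $\Hom_A(P,A)$ is not acyclic, so it has a shift of $k$ as a direct summand. By \eqref{eq:hom}, a shift of $\Hom_\Lambda(Y,\Lambda)$ is a direct summand of $\Hom_R(T,R)$. Therefore $\Ext^i_R(M,R)\ne0$ holds for all $i>0$, and $\Gpd_RM$ is infinite by \ref{dim}.

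Finally, $k\otimes_AP=k$ gives $\Lambda\otimes_RT\cong Y$, and so $\Lambda\otimes_RM\cong\Co_0(Y)$. It follows that $\Ext^i_{S'}(S'\otimes_RM,S')$ is non-zero for all $i>0$.
\end{proof}

\begin{rmk}
The $S$-module $S\otimes_RM$ is Gorenstein projective and, by Theorem \ref{ding}, not Ding projective. The first such modules over commutative coherent rings of dimension zero were constructed by Zhang \cite{Zh}. What the involution adds is a subring over which the vanishing in Lemma \ref{ghost} breaks down. Other failures of descent for faithfully flat maps of very large Boolean rings appear in the work of Aoki \cite{Ao} and Zelich \cite{Ze}.
\end{rmk}

\section{Closing remarks}

\noindent
The closing section of \cite{CKL} recalls the expectation that each theorem on classical homological dimensions has a Gorenstein version. For the theorem of Raynaud and Gruson that expectation is met over all commutative noetherian rings, and it fails over coherent rings. Theorem \ref{ding} locates the fault in the definition: Ding projectivity is the largest part of Gorenstein projectivity that is stable under faithfully flat base change, and that part descends over every commutative ring.

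We have not characterized the commutative rings over which Gorenstein projectivity descends along all faithfully flat algebras. The example in Section 7 uses both nilpotent elements and positive characteristic, and we do not know whether descent can fail over a domain or over a $\mathbb Q$-algebra.

\end{document}
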